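# Condensation of Extended Defects in Gauge Theories of Open $p$-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where the topological defects condense in the compact lattice gauge theory of open $p$-branes in $D$ space-time dimensions. For all $0\le p\le D-4$ and every charge of the Stückelberg field, we prove that there are a Higgs region, a confining region, and a phase in which condensation restores a massless tensor. Their boundaries are located up to a factor $O(\log^2D)$, uniformly in $p$ and in the charge. They meet at the coupling $D^{p/D}$, a scale missed by the usual energy–entropy estimate. We also establish the massless phase when the $p$-branes end on a Dirichlet $n$-brane.

&nbsp;

Closed $p$-branes interact through a $(p+1)$-form $B$ [1]. If the gauge group is compact, the infrared behaviour of $B$ is decided by its topological defects [2,3]. These are instantons when $D=p+3$, and they form a confining plasma [4]. For $D\ge p+4$ they are extended objects, and whether they condense depends on the coupling. Open $p$-branes require in addition a $p$-form $A$, which makes $B$ massive by the Stückelberg mechanism.

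Diamantini [5] proposed that condensation of the defects of $A$ removes this mass, and that condensation of the defects of $B$ then confines closed branes. For $p=1$, $D=4$ she estimated the thresholds by comparing the energy and entropy of strings. For defects of higher dimension, the existence of the condensed phase was an assumption.

Rigorous results concern extreme couplings. Weak coupling was treated by Guth and by Fröhlich and Spencer, whose method extends to Higgs models and higher rank [6]. Strong-coupling and Higgs expansions go back to [7]. For $p=0$ the three regions are established, with unspecified thresholds, in [8]. The dimension dependence of the Peierls bound is known for hypersurfaces [9]. We know of no earlier determination of the condensation threshold as a function of the dimension of the defects. We give one here, together with the resulting phase diagram.

We work on the periodic lattice $(\mathbb Z/L\mathbb Z)^D$. Forms are identified with chains through the Euclidean scalar product, $\partial$ is the adjoint of $d$, and $\Delta=d\partial+\partial d$ satisfies $0\le\Delta\le4D$. The Villain action is
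$$
S=\frac\beta2|H|^2+\frac\kappa2|G|^2,\qquad H=dB-2\pi b,\qquad G=NB-dA-2\pi a. \tag{1}
$$
Here $B,A$ are angles, $b,a$ are integers, and $N\ge1$ is the charge. Up to normalization this is the lattice model of [5], with $N$ the denominator of the rational parameter used there; the numerator can be absorbed in $A$ and $a$. In the Dirichlet version, to which we return at the end, the second term lives on an $n$-dimensional plane.

A closed brane of integer charge $\nu$, bounding a flat $(p+2)$-dimensional box $V$, is described by $W_\nu(V)=\langle\cos\nu(V,H)\rangle$. We write $|V|$ and $|\partial V|$ for numbers of cells, and $K=\beta\langle H\otimes H\rangle$ for the covariance operator of the field strength. Put
$$
\rho=\frac pD,\qquad \lambda=D^{\rho},\qquad \mu^2=\frac{N^2\kappa}{\beta},\qquad \frac1{\kappa_*}=\frac1\kappa+\frac{N^2}{D\beta},\qquad \bar\beta=\beta^{1-\rho}\kappa_*^{\rho}. \tag{2}
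$$

**Theorem.** *There are absolute constants $C,c_0>0$ with the following property. Let $0\le p\le D-4$, $N\ge1$, $\beta,\kappa>0$, $\Lambda\ge C\log^2D$ and $\varepsilon=e^{-c_0\Lambda}$. In every limit state as $L\to\infty$:*

*I. (Massless phase.) If $\kappa_*\le\lambda/\Lambda$ and $\beta\ge\Lambda\lambda$, then $\|K-d\partial/\Delta\|\le\varepsilon$, and the kernel of $K$ is not summable.*

*II. (Higgs region.) If $\min(\kappa_*,\bar\beta)\ge\Lambda\lambda$, then $\|K-d\partial/(\Delta+\mu^2)\|\le\varepsilon$, and the kernel of $K$ decays exponentially.*

*III. (Confinement.) If $\max(\beta,\bar\beta)\le\lambda/\Lambda$, then $\|K-1\|\le\varepsilon$, and the kernel of $K$ decays exponentially. For $\nu\notin N\mathbb Z$,*
$$
W_\nu(V)\le\exp\Big(-\frac{7|V|}{16\beta}+24D\log D\,|\partial V|\Big). \tag{3}
$$

*In I and II, $W_\nu(V)\ge\exp(-C'\nu^2|\partial V|)$, with $C'$ independent of $V$ and $\nu$.*

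If $\Lambda$ is replaced by 1, the three regions tile the $(\beta,\kappa_*)$ plane. The theorem therefore leaves undecided only the points within a factor $C\log^2D$ of their boundaries. In particular the defects of $A$ condense, in the presence of dilute defects of $B$, at $\kappa_*\approx D^{p/D}$.

Two limits are of separate interest. For small $\kappa$ we find that closed $p$-branes deconfine at $\beta\approx D^{p/D}$. By contrast, balancing a self-energy of order $\beta/D$ per cell against an entropy of order $\log D$ per cell would give $\beta\approx D\log D$ for every $p$. For $\kappa\to\infty$, where (1) becomes a $\mathbb Z_N$ gauge theory, region I is non-empty once $N^2\ge\Lambda^2D$. If instead $N^2\le D$, regions II and III border each other at $\beta\approx N^{2p/D}$.

The scale can be guessed from a determinant. The integer $r$-cycles form a lattice whose squared determinant, per unit of rank, is of order $D^{r/D}$; such determinants count torsion-weighted cellular trees [10]. A Gaussian of smaller variance should stay near the origin unless there are denser sublattices [11]. The proof, which does not rely on this guess, turns it into a Peierls bound. We derive that bound for a general gas of surfaces, and then apply it to both the charges and the defects.

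The pair $(H,G)$ has a Gaussian density on a closed subgroup of a Euclidean space. Poisson summation gives
$$
\big\langle e^{i(f,H)-i(f',G)}\big\rangle=\frac1Z\sum_{\partial w=Nj}\exp\Big(-\frac{|w+f|^2}{2\beta}-\frac{|j+f'|^2}{2\kappa}\Big), \tag{4}
$$
where $w,j$ are integer chains of degrees $p+2$ and $p+1$. Hence
$$
K=1-\beta^{-1}\langle w\otimes w\rangle,\qquad \kappa\langle G\otimes G\rangle=1-\kappa^{-1}\langle j\otimes j\rangle. \tag{5}
$$
We shall often use another consequence of Poisson summation: a Gaussian sum over a coset of a lattice is at most the sum over the lattice itself. In particular $H$ and $G$ are sub-Gaussian uniformly in $L$, so limit states exist and moments converge.

Let $D\ge3$ and $1\le r\le D-1$. The general gas consists of integer chains $x,y$ of degrees $r,r-1$, with weight $e^{-Q/2}$, where
$$
\partial x=Ny,\qquad Q=|X|^2,\qquad X=(x/\sqrt t,\;y/\sqrt u). \tag{6}
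$$
For this gas set $\mu^2=N^2u/t$ and $E=\min(D,\,N^2+Dt/u)$. We call it *dilute* if
$$
t\Lambda\le E^{r/D},\qquad \Lambda\ge C\log^2D. \tag{7}
$$
The *closed gas* is the one with $y=0$. It is contained in the gas with $N=1$, $u=t$, so for it we take $E=D$.

Write $\varrho=r/D$. Both $r$ and $N^2+rt/u$ are at least $\max(1,\varrho E)\ge(\varrho E)^\varrho\ge E^\varrho/2$. A dilute gas therefore satisfies
$$
t\le 2r/\Lambda,\qquad N^2/t+r/u\ge\Lambda/2. \tag{8}
$$

**Lemma 1.** *In a dilute gas with $L\ge2D^{11}$, every set $T$ of $r$-cells satisfies*
$$
\sum_{\operatorname{supp}x\subset T}e^{-Q/32}\le e^{|T|/D^3}.
$$

*Proof.* Consider first a non-zero, finitely supported *real* solution of $\partial x=Ny$ on $\mathbb Z^D$. In momentum space $\partial$ is the contraction with $\zeta_i=e^{ik_i}-1$. Introduce an extra direction $0$ with $\zeta_0=-\mu$, and write $\hat X=\hat x/\sqrt t+e_0\wedge\hat y/\sqrt u$. The constraint becomes $\iota_\zeta\hat X=0$.

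Number the axes $1,\dots,D$ in some order, and insert direction $0$ just after axis $h=\min(N^2,D)$. Let $R_i^-$ be the sum of $|\zeta_l|^2$ over the directions before $i$, and put $R_i=R_i^-+|\zeta_i|^2$. Of two $r$-sets of directions, call later the one containing the last direction in which they differ. If $I$ is the last set with $\hat X_I\not\equiv0$, then for almost every $k$
$$
|\hat X|^2\ge|\hat X_I|^2\prod_{i\in I}\frac{R_i}{R_i^-}. \tag{9}
$$
To see this, let $l$ be the last direction and write $\hat X=X'+e_l\wedge X''$. With $\zeta'$ denoting the earlier components, the constraint reads $\iota_{\zeta'}X''=0$ and $\iota_{\zeta'}X'=-\zeta_lX''$. If $l\notin I$, then $X''=0$. If $l\in I$, then $|\zeta_l|^2|X''|^2\le R_l^-|X'|^2$, so $|\hat X|^2\ge(R_l/R_l^-)|X''|^2$. Induction on the number of directions gives (9), and also shows that the first direction is not in $I$.

Now average over $k$. Each $|\zeta_i|^2$ with $i\ne0$ has mean 2 and is at most 4. Since $\log(R_i/R_i^-)\ge|\zeta_i|^2/(R_i^-+4)$, independence and Jensen's inequality give
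$$
\int\log\frac{R_i}{R_i^-}\ge a_i:=\frac1{i+1+\frac12\mu^2\mathbf 1_{i>h}},\qquad
\int\log\frac{R_0}{R_0^-}\ge\log\Big(1+\frac{\mu^2}{2h}\Big)\ge\log\frac u{2t}.
$$
Order the $r$- and $(r-1)$-cells first by their sets of directions, counting direction $0$ for the latter, and then lexicographically by position. Let $\sigma$ be the last cell on which $(x,y)$ is non-zero, and $z_\sigma$ the value there. Jensen's formula, applied in one variable at a time, bounds the Mahler measure of a polynomial below by its leading coefficient: $\int\log|\hat X_I|\ge\log|X_\sigma|$. Integrating (9) and using the concavity of the logarithm, we obtain
$$
Q\ge v_\sigma z_\sigma^2,\qquad v_\sigma=\frac1{2t}\exp\sum_{i\in I(\sigma)}a_i, \tag{10}
$$
where $I(\sigma)$ is the set of axes spanned by $\sigma$.

On the torus, cut along one lattice hyperplane normal to each axis. List the cells of $T$ and their facets that avoid the cut, in the above order. After them list the cells of $T$ that touch the cut, and set $v_\sigma=1/2t$ for these. The listed values determine $(x,y)$, and (10) holds for the last non-zero one.

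Sum over the listed values, starting from the last. For fixed $z_\sigma$ the remaining vectors form a coset, whose squared distance from the span of the earlier sublattice is at least $v_\sigma z_\sigma^2$. The coset inequality therefore gives
$$
\sum_{\operatorname{supp}x\subset T}e^{-Q/32}\le\prod_\sigma\vartheta(v_\sigma/32),\qquad\vartheta(v)=\sum_{z\in\mathbb Z}e^{-vz^2}. \tag{11}
$$

The left side depends neither on the numbering of the axes nor on the cut, so we choose both at random. Comparison with integrals shows that
$$
\exp\sum_{i=1}^Da_i\ge\frac{(h+2)(2D+4+\mu^2)}{2(2h+4+\mu^2)}\ge\frac E6 .
$$
The last step is immediate if $h=D$. If $h=N^2<D$, the middle expression is at least $h(2D+\mu^2)/(4h+2\mu^2)$. This is at least $D/3$ when $\mu^2\le h$, and at least $(N^2+Dt/u)/6$ when $\mu^2\ge h$.

For a fixed cell, $I(\sigma)$ is now a uniform subset of size $qD\in\{r-1,r\}$. Put $\theta=12\log D$, and note that $\sum_{i\le\theta}a_i\le\log(\theta+1)$ and $\sum_{i>\theta}a_i^2\le1/\theta$. If each $i$ is included independently with probability $q$, the inequality $e^{-s}\le1-s+s^2/2$ for $s\ge0$ gives
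$$
\mathbb P\Big(\sum_{i\in I,\,i>\theta}a_i\le q\sum_{i>\theta}a_i-2\Big)\le e^{-2\theta+\theta/2}.
$$
Conditioning on $|I|=qD$ costs at most a factor $D+1$, and the cell touches the cut with probability at most $2D/L$. Thus, except with probability $2D^{-10}$,
$$
v_\sigma\ge\frac{(E/6)^q}{2t\,e^2(\theta+1)}\ge\frac{\Lambda}{18e^2(\theta+1)}\ge320\log D,
$$
provided $C$ is large. In that event $\log\vartheta(v_\sigma/32)\le3D^{-10}$. In every event it is at most $\sqrt{64\pi t}\le\sqrt D$, by (8). Its mean is therefore below $D^{-6}$. There are at most $3D|T|$ cells to consider, so averaging the logarithm of (11) proves the lemma. ∎

It remains to sum over the possible sets $T$. We use small dominating sets, an idea due to Sapozhenko [12] which also underlies [9]. Two $r$-cells are adjacent if they share a facet. At most $D^3$ cells lie within distance 1 of a given cell.

**Lemma 2.** *Let $U$ be a non-empty set of $r$-cells, and $s$ an integer $(r-1)$-chain such that every $r$-cell with a facet in $\operatorname{supp}s$ belongs to $U$. In a dilute gas,*
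$$
\sum e^{-Q/16}\le D^{12|U|},
$$
*where the sum is over the integer solutions of $\partial x=Ny+s$ for which every component of $\operatorname{supp}x$ meets $U$.*

*Proof.* Let $\Omega=\operatorname{supp}x$. By (8), $|\Omega|\le tQ\le2rQ/\Lambda$.

Call a cell $\sigma\in\Omega\setminus U$ *exposed* if more than $r$ of its $2r$ facets belong to no other cell of $\Omega$. On each such facet $Ny=\pm x_\sigma$, so $y\ne0$ and $|x_\sigma|\ge N$. The cell and these facets contribute at least $N^2/t+r/u\ge\Lambda/2$ to $Q$. Hence there are at most $2Q/\Lambda$ exposed cells.

Every other cell of $\Omega\setminus U$ has at least $r$ neighbours in $\Omega$. Select the cells of $\Omega$ independently with probability $\log(r+1)/(r+1)$, and add those of these other cells that are not within distance 1 of the selection. The expected number of cells obtained is at most $|\Omega|(1+\log(r+1))/(r+1)$. Adding $U$ and the exposed cells, we get a set $F$ such that
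$$
U\subset F\subset U\cup\Omega,\qquad |F|-|U|\le6Q\log D/\Lambda,
$$
and $\Omega$ lies in the 1-neighbourhood $T$ of $F$.

Every cell of $F$ can be reached from $U$ within $F$ by steps of length at most 3. Recording a breadth-first exploration shows that there are at most $\binom{D^9k}{k}\le(eD^9)^k$ such sets of size $k$. For each of them $|T|\le D^3k$, and the solutions supported in $T$ form a coset of the lattice of Lemma 1. Splitting $e^{-Q/16}$ into two equal factors, we bound the sum by
$$
\sum_{k\ge|U|}(eD^9)^k\,e^k\exp\Big(-\frac{(k-|U|)\Lambda}{192\log D}\Big)\le2(e^2D^9)^{|U|}\le D^{12|U|}. \qquad ∎
$$

A *polymer* $\gamma$ is a non-zero solution of (6) with connected support $\Omega_\gamma=\operatorname{supp}x$. A configuration is a family of disjoint, non-adjacent polymers, and $Q$ is additive. Each polymer has $Q\ge\Lambda/2$, since it contains an exposed cell or more than $r$ cells. Lemma 2 with $U=\{\sigma\}$ and $s=0$ gives the Peierls bound
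$$
\sum_{\gamma\ni\sigma}e^{-Q(\gamma)/8}\le\varepsilon_0:=D^{12}e^{-\Lambda/32}. \tag{12}
$$
From now on $\varepsilon$ denotes any bound of the form $e^{-c_0\Lambda}$. Fixed powers of $D$ are absorbed by decreasing $c_0$ and increasing $C$. The symbol $o(1)$ refers to $L\to\infty$.

We have $|\Omega_\gamma|\le DQ$ and $|X_\gamma|_1\le2DQ$. Call $\gamma$ *small* if $|\Omega_\gamma|<L/2$, so that it does not wrap around the torus. By (12), the sum of $e^{-Q/4}$ over all large polymers is $o(1)$. Finally, write the constraint in (6) as $\mathcal BX=0$, where
$$
\mathcal B(X_1,X_2)=(\partial X_1-\mu X_2,\,-\partial X_2).
$$

**Lemma 3.** *A dilute gas has the following properties.*

*(a) $\langle(X,g)^2\rangle\le\varepsilon|g|^2$, and the kernel of $\langle X\otimes X\rangle$ decays exponentially, uniformly in $L$.*

*(b) Let $Z(\phi)$ be the sum of $e^{-Q/2+i(X,\phi)}$ over any subgroup of configurations containing all small polymers. Let $Z^\circ(\phi)$ be the sum over configurations with only small polymers. Uniformly in real $\phi$, $Z=(1+o(1))Z^\circ$, and*
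$$
\log Z^\circ(\phi)=\sum_\Gamma\omega(\Gamma)\cos(X_\Gamma,\phi),\qquad\sum_{\Gamma\ni\sigma}|\omega(\Gamma)|e^{Q(\Gamma)/8}\le\varepsilon_0. \tag{13}
$$
*Here $\Gamma$ runs over clusters of small polymers, and $X_\Gamma$, $Q(\Gamma)$ are sums over its members.*

*(c) Suppose that the gas is closed or that $r\ge2$. Each cluster has fillings $Y_\Gamma$, with $\mathcal BY_\Gamma=X_\Gamma$ and integer-valued in the same units as $X$, such that*
$$
\sum_\Gamma|\omega(\Gamma)|\,\overline{(Y_\Gamma,f)^2}\le\varepsilon|f|^2, \tag{14}
$$
*where the bar is an average over fillings. Moreover,*
$$
\sum_\Gamma|\omega(\Gamma)|(X_\Gamma,g)^2\le\frac{\varepsilon|\mathcal B^*g|^2}{1+\mu^2},\qquad
\langle(X,g)^2\rangle\le\frac{\varepsilon|\mathcal B^*g|^2}{1+\mu^2}+o(1)|g|^2. \tag{15}
$$
*For the closed gas,*
$$
\langle(x,g)^2\rangle\le\varepsilon t|dg|^2+o(1)|g|^2. \tag{16}
$$

*Proof.* (a) The sign of each polymer can be reversed independently. Hence $\langle X\otimes X\rangle=\sum_\gamma\mathbb P(\gamma)X_\gamma\otimes X_\gamma$, with $\mathbb P(\gamma)\le e^{-Q/2}$. Both claims follow from (12), the first by the Schur test. The same test bounds the contribution of large polymers by $o(1)|g|^2$.

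(b) We use the Kotecký–Preiss criterion in the form of [13, Theorem 1]. Suppose that $\sum v(\gamma')e^{a(\gamma')}\le a(\gamma)$, summed over the $\gamma'$ incompatible with $\gamma$. Then the cluster expansion converges for activities bounded by $v$, and the clusters containing $\gamma$ have total absolute weight at most $v(\gamma)e^{a(\gamma)}$.

Take $v=e^{-3Q/8}$ and $a=Q/8$. The hypothesis holds because $D^3|\Omega_\gamma|\varepsilon_0\le Q/8$, and (13) follows. By (13), excluding the small polymers incompatible with a given family of large ones changes $Z^\circ$ by a factor at most $\prod e^{Q(\gamma)/8}$. Membership of the subgroup depends only on the large polymers. Thus $|Z/Z^\circ-1|\le\exp(\sum_{\rm large}e^{-3Q/8})-1=o(1)$.

(c) Contract the bounding box of a small polymer to a corner, one axis at a time. The cells swept out define an integer operator $P$ with $\partial P+P\partial=1$ in positive degrees. Its $\ell^1$ norm is at most the sum of the sides of the box, hence at most $D|\Omega_\gamma|$. So $Y=(PX_1,-PX_2)$ is an integer filling with $|Y|_1\le2D^3Q^2$. For a cluster, add the fillings of its members.

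For each symmetry $\tau$ of the torus, $\tau^{-1}Y_{\tau\Gamma}$ is also a filling of $\Gamma$. The bar denotes the average over $\tau$. Let $n_k$ be the number of $k$-cells. The symmetries act transitively on them, so Cauchy–Schwarz bounds the left side of (14) by
$$
\frac{|f|^2}{\min(n_r,n_{r+1})}\sum_\Gamma|\omega||Y_\Gamma|_1^2\le D|f|^2\sup_\sigma\sum_{\Gamma\ni\sigma}|\omega||Y_\Gamma|_1^2\le\varepsilon|f|^2 .
$$
Taking $f=\mathcal B^*g$ proves the first bound in (15) for $\mu\le1$. For $\mu\ge1$, repeat the argument with the real filling $(0,-X_1/\mu)$. The same estimates apply to single small polymers with weights $e^{-Q/2}$. With (a), this gives the second bound in (15). It also gives (16), since for the closed gas $Y=(PX_1,0)$. ∎

We also need a comparison principle. It is a form of Ginibre's inequality [14], and of the monotonicity results in [15].

**Lemma 4.** *Let $\Phi$ have density proportional to $e^{-Q/2}$ on a closed subgroup of a Euclidean space. Let a linear map $\pi$ send this subgroup into a lattice $\mathcal L'$, with a positive definite form $Q'$ satisfying $Q'\circ\pi\le Q$. If $z\in\mathcal L'$ has weight $e^{-Q'/2}$, then*
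$$
\langle\cos(g,\pi\Phi)\rangle\ge\langle\cos(g,z)\rangle,\qquad\langle(g,\pi\Phi)^2\rangle\le\langle(g,z)^2\rangle .
$$

*Proof.* The subgroup is the orthogonal sum of a subspace, which $\pi$ annihilates, and a lattice $\mathcal L$. We may therefore assume that it is $\mathcal L$.

Suppose first that $\pi$ is an inclusion and that the forms agree. Take $z,\Phi$ independent. Given their common class in $\mathcal L'/2\mathcal L$, the vectors $z+\Phi$ and $z-\Phi$ are independent and identically distributed. Hence
$$
\cos(g,\Phi)-\cos(g,z)=2\sin\tfrac12(g,z+\Phi)\,\sin\tfrac12(g,z-\Phi)
$$
has non-negative mean. In general, apply this to the graph of $\pi$ in $\mathcal L\oplus\mathcal L'$, with the form $((1+\delta)Q-Q'\circ\pi)\oplus Q'$, and let $\delta\to0$. The second inequality follows on letting $g\to0$. ∎

We can now prove the theorem. Note that $\min(D,N^2+D\beta/\kappa)=D\min(1,\beta/\kappa_*)$. Denoting this number by $E$, the hypotheses of III and II are respectively
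$$
\beta\Lambda\le E^{\rho}\qquad\text{and}\qquad \Lambda D/\kappa_*\le E^{1-\rho}. \tag{17}
$$

*Confinement.* By (17), the gas $(w,j)$, which has $r=p+2$, $t=\beta$ and $u=\kappa$, is dilute. The statements about $K$ follow from (5) and Lemma 3(a).

For $W_\nu$, put $x=w+\nu V$ in (4), so that $\partial x=Nj+\nu\partial V$. Let $U$ consist of the cells with a facet in $\partial V$, so that $|U|\le2D|\partial V|$. The components of $x$ that avoid $U$ are ordinary polymers, and their sum is at most $Z$.

Let $x_0$ be the remainder. Project it onto the $(p+2)$-dimensional torus parallel to $V$. The image of $x_0-\nu V$ is a cycle modulo $N$ of top degree, and is therefore constant modulo $N$. If $\nu\notin N\mathbb Z$, the image of $x_0$ is thus non-zero on all of $V$ or on all of its complement. For large $L$ this forces $Q(x_0)\ge|V|/\beta$, and Lemma 2 gives (3).

*The massless phase.* The defects of $B$ are $m=db=-dH/2\pi$. On the dual lattice they are cycles of degree $r=D-p-3\ge1$, and $\beta|H|^2\ge\pi^2\beta|m|^2/D$. Lemma 4 compares them with the closed gas at $t=D/\pi^2\beta$. This gas is dilute, because $t\Lambda\le D^{1-\rho}/\pi^2\le D^{r/D}$. For finitely supported $g$, (16) gives in the limit state
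$$
(\partial g,K\partial g)=4\pi^2\beta\langle(g,m)^2\rangle\le\varepsilon|\partial g|^2. \tag{18}
$$

The boundary currents $j$ are cycles of degree $p+1$. From $N^2|j|^2\le4D|w|^2$ we get $|w|^2/\beta+|j|^2/\kappa\ge|j|^2/4\kappa_*$. Lemma 4 compares them with the closed gas at $t=4\kappa_*$, which is dilute with $\Lambda/4$ in place of $\Lambda$. Therefore
$$
\langle(g,j)^2\rangle\le\varepsilon\kappa_*|dg|^2,\qquad (dg,K\,dg)=|dg|^2-\frac{N^2}\beta\langle(g,j)^2\rangle\ge(1-\varepsilon)|dg|^2, \tag{19}
$$
where we used $N^2\kappa_*\le D\beta$.

The forms $dg$ and $\partial g$ are dense in the range and the kernel of the projector $\Pi=d\partial/\Delta$. So (18) and (19) control the diagonal blocks of $K$. As $0\le K\le1$, the off-diagonal blocks have norm at most $\sqrt\varepsilon$. This proves $\|K-\Pi\|\le\varepsilon$, after adjusting $c_0$.

A diagonal entry of the symbol of $\Pi$ is $\sum_{i\in I}|\zeta_i|^2/\sum_i|\zeta_i|^2$. It tends to 1 or to 0 according to the direction in which $k\to0$. The symbol of $K$ is thus discontinuous at the origin, and its kernel is not summable.

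*The Higgs region.* Here both kinds of defect must be kept. Put
$$
\Phi=(\sqrt\beta H,\sqrt\kappa G),\qquad\mathcal D(F_1,F_2)=(dF_1,\;\mu F_1-dF_2).
$$
Then $\mathcal D^2=0$ and $\mathcal D\mathcal D^*+\mathcal D^*\mathcal D=\Delta+\mu^2=:\mathcal A$. The defects are
$$
\xi=-\mathcal D\Phi=2\pi(\sqrt\beta\,m,\sqrt\kappa\,c),\qquad c=Nb-da,\qquad dc=Nm.
$$
The fields $B,A$ fill out $\ker\mathcal D$. Hence $\Phi$ is the sum of a standard Gaussian on $\ker\mathcal D$ and the independent vector $-\mathcal D^*\mathcal A^{-1}\xi$, where $\xi$ has weight $e^{-(\xi,\mathcal A^{-1}\xi)/2}$. Consequently
$$
\langle\Phi\otimes\Phi\rangle=\mathcal D\mathcal D^*\mathcal A^{-1}+\mathcal D^*\mathcal A^{-1}\langle\xi\otimes\xi\rangle\mathcal A^{-1}\mathcal D. \tag{20}
$$
The $HH$ block of the first term is $d\partial/(\Delta+\mu^2)$.

Let $M^2=2(4D+\mu^2)$. On the dual lattice, the form $|\xi|^2/M^2$ defines a gas (6) with
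$$
(x,y)=(c,\pm m),\qquad r=D-p-2\ge2,\qquad t=\frac{M^2}{4\pi^2\kappa},\qquad u=\frac{M^2}{4\pi^2\beta}.
$$
It has the same $\mu$ and $E$ as the original model. Up to signs and the order of the components, $\mathcal D$ becomes $\mathcal B$. Since $t\le2D/\pi^2\kappa_*$ and $E^{2/D}\le2$, (17) shows that this gas is dilute.

Lemma 4 and (15), with $M^2\le8D(1+\mu^2)$, give
$$
\langle(\xi,g)^2\rangle\le\varepsilon(g,\mathcal Ag)+o(1)|g|^2.
$$
Taking $g=\mathcal A^{-1}\mathcal Df$ in (20) proves the norm bound in II.

For the decay, put $\mathcal C=\mathcal A^{-1}-M^{-2}$. Then $\mathcal C^{-1}=\mathcal A(1-\mathcal A/M^2)^{-1}\ge\mathcal A$, and its kernel decays exponentially. The partition function of $\xi$ is the mean of $Z(M\phi)$ over a Gaussian field $\phi$ of covariance $\mathcal C$. The allowed $\xi$ form a subgroup which contains every small polymer, because these have integer fillings. By Lemma 3(b), large polymers are absent with probability $1-o(1)$. Fourth moments are bounded, so we may condition on their absence.

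We then obtain a positive measure $e^{-\mathcal V(\phi)}d\phi$, with
$$
\mathcal V=\tfrac12(\phi,\mathcal C^{-1}\phi)-\log Z^\circ(M\phi),\qquad
\langle\xi\otimes\xi\rangle=\mathcal C^{-1}-\mathcal C^{-1}\langle\phi\otimes\phi\rangle\mathcal C^{-1}. \tag{21}
$$
By (13) and (15), $\mathcal V''\ge(1-\varepsilon)\mathcal A\ge\mu^2/2$. By (13), the kernel of $\mathcal V''$ decays exponentially, uniformly in $\phi$ and $L$.

For such a measure the Helffer–Sjöstrand formula [16] states that
$$
\langle\phi_\sigma\phi_{\sigma'}\rangle=\big\langle(e_\sigma,(\mathcal N+\mathcal V'')^{-1}e_{\sigma'})\big\rangle,
$$
where $\mathcal N=-\nabla^2+\nabla\mathcal V\cdot\nabla\ge0$ acts on $\phi$ and not on the cell index. Conjugation by $e^{\alpha\operatorname{dist}(\cdot,\sigma)}$ leaves $\mathcal N$ unchanged. For small $\alpha>0$, independent of $L$, it changes $\mathcal V''$ by at most $\mu^2/4$ in norm. Hence
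$$
|\langle\phi_\sigma\phi_{\sigma'}\rangle|\le4\mu^{-2}e^{-\alpha\operatorname{dist}(\sigma,\sigma')}.
$$
Equations (21) and (20) transfer this decay to $K$.

*The surface law.* By (4), $\chi(f)=\langle\cos(f,\Phi)\rangle$ is the Gaussian mass of a shifted lattice divided by that of the lattice. Such a ratio satisfies $e^{-|f|^2/2}\le\chi(f)\le1$. It also satisfies the inequality of Regev and Stephens-Davidowitz [15],
$$
\chi(f_0+f_1)\,\chi(f_0-f_1)\ge\chi(f_0)^2\chi(f_1)^2.
$$
Writing $f=(\nu V/\sqrt\beta,0)=f_0+f_1$, we find $W_\nu(V)\ge e^{-|f_0|^2}\chi(f_1)^2$.

In region II let $f_0$ be the projection of $f$ on $\ker\mathcal D$, so that $f_1=\mathcal D^*g$ and $|f_0|^2\le\nu^2|\partial V|/\beta\mu^2$. Lemmas 4 and 3(b) give
$$
\chi(f_1)\ge(1+o(1))\exp\sum_\Gamma\omega(\Gamma)\big(\cos(g,\xi_\Gamma)-1\big). \tag{22}
$$
An integer filling gives $\xi_\Gamma=\mathcal D\Psi_\Gamma$, where the components of $\Psi_\Gamma$ are integer multiples of $2\pi\sqrt\beta$ and $2\pi\sqrt\kappa$. Thus $(f,\Psi_\Gamma)\in2\pi\mathbb Z$, and $(g,\xi_\Gamma)\equiv-(f_0,\Psi_\Gamma)$ modulo $2\pi$. By (14), the exponent in (22) is at least $-\text{const}\,|f_0|^2$, as required.

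In region I write $V=V_0+\partial g$ with $dV_0=0$, and take $f_0=(\nu V_0/\sqrt\beta,0)$. Then $(f_1,\Phi)=-2\pi\nu(g,m)$, and the same argument applies to the closed gas of $m$. As $L\to\infty$, $|V_0|^2$ tends to $(\partial V,\Delta^{-1}\partial V)$. On each of the $2(p+2)$ faces of $V$, bound $\Delta$ below by the Laplacian in the $D-p-1\ge3$ transverse directions. Its Green function is finite, so the limit is at most $\text{const}\,|\partial V|$. This completes the proof of the theorem. ∎

Equations (5) and (19) also show that in region I the symbol of $\kappa\langle G\otimes G\rangle$ is $1-O(|k|^2)$. The Stückelberg field strength thus has no massless pole. Its two-point function shows no trace of the second massless field, the $p$-form coupled to the boundaries, that was proposed in [5].

Several questions remain open. We have not treated the strips of logarithmic width or the order of the transitions. The constant $C$ is not optimized, so in low dimensions the theorem gives the existence of the regions but no useful numerical thresholds. For $N=1$ we do not claim that II and III are different phases. For $D=p+3$, where the defects of $B$ are instantons, only the proof of III applies. We have proved the volume law, but not the description of confinement by a massive $(p+2)$-form [3,5].

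Finally, let $A$, $a$ and the second term of (1) live on a coordinate plane $\Sigma$ of dimension $n$, with $p+3\le n\le D$.

**Corollary.** *If $\beta\ge\Lambda D^{p/D}$ and $\kappa_*\le n^{p/n}/\Lambda$, then $\|K-d\partial/\Delta\|\le\varepsilon$, and closed branes obey the surface law.*

*Proof.* Equation (4) holds with $j$ supported in $\Sigma$. The comparison for $m$ used only the first term of (1), so (18) and the surface law are unchanged. The currents $j$ are now compared with the closed gas in $n$ dimensions at $t=4\kappa_*$, which is dilute. Since the exterior derivative along $\Sigma$ satisfies $|d_\Sigma g|\le|dg|$, (19) holds as well. ∎

Once its defects have condensed, the Dirichlet brane is therefore transparent to the bulk tensor, up to an error $\varepsilon$. Because $n^{p/n}\ge D^{p/D}$, the sufficient condition for condensation on the brane is weaker than in the bulk.

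&nbsp;
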